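# The penalty free Nitsche method on cut meshes without stabilization: optimal convergence for every cut of a curved boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the nonsymmetric Nitsche method on unfitted meshes with no boundary penalty, no ghost penalty and no modification of the Lagrange finite element space. Suppose that the Gaussian curvature of the boundary is nonzero wherever the boundary is parallel to a mesh facet. We prove inf-sup stability and optimal convergence in the $H^1$-norm for smooth solutions, in two and three dimensions, with constants independent of the cut. Linear elements in the plane require in addition that the mesh has finitely many edge directions. The result covers every smooth domain on every translate of a generically oriented Cartesian grid. For simply connected planar domains and degree at least two, we show that the rate is optimal on all triangulations if and only if the curvature never vanishes. Simple inflection points cost exactly a factor $|\log h|^{1/2}$.

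**Keywords:** Nitsche's method; unfitted finite element methods; finite cell method; sliver cuts; trace inverse inequality.

## 1. Introduction

The method of Nitsche (1971) imposes Dirichlet conditions weakly, using a penalty that must dominate the constant in a trace inverse inequality. The nonsymmetric variant of Freund & Stenberg (1995) allows any positive penalty, and Burman (2012) proved that on fitted meshes the penalty can be omitted. This is attractive when the boundary cuts through the mesh, because the trace inverse constant is unbounded on thin cuts, or slivers. Schillinger et al. (2016) therefore proposed the penalty free method as a parameter free immersed method, and reported good accuracy and robustness for derivative quantities.

The existing error analyses on cut meshes concern modified methods. Boiveau et al. (2018) and Chen et al. (2025) add the ghost penalty of Burman (2010) to the penalty free formulation. Other approaches use aggregation (Badia et al., 2018), extrapolated fluxes (Buffa et al., 2020) or least squares terms (Larsson et al., 2022); see Burman et al. (2026) for recent high order results. For the unstabilized symmetric method, de Prenter et al. (2018) showed that the standard analysis gives no bound independent of the cut, and computed errors that diverge on slivers. The review of de Prenter et al. (2023) accordingly regards stabilization as necessary for robust error estimates. To our knowledge, no estimate valid for all cuts has been proved for the unmodified penalty free method with Lagrange elements.

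In this paper we prove such an estimate under a curvature condition (Theorem 3.5), and we show in two dimensions that the hypotheses cannot be dropped (Section 4). The reason for the positive result is that a curved boundary cannot stay close to a flat facet: a cap of width $r$ has thickness of order $r^2$. Three difficulties have to be overcome:

- the trace inverse constant remains unbounded, so it must be replaced by a weighted inequality;
- the weight vanishes where the boundary is tangent to a facet, and convex, concave and saddle points need separate arguments;
- the inf-sup condition must be proved using only the gradient on the physical domain.

Our model problem is the following. Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outward unit normal $n$. Find $u$ such that
$$
-\Delta u=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma. \tag{1.1}
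$$
We denote the Gaussian curvature of $\Gamma$ by $\kappa$. For $d=2$ this is the curvature, taken positive where $\Omega$ is convex.

## 2. Preliminaries

Let $\hat K$ be the unit simplex or the unit cube. A mesh $\mathcal T_h$ is a conforming partition of $\mathbb R^d$ into closed elements $K=a_K+B_K(h\hat K)$ with $\|B_K\|+\|B_K^{-1}\|\le c_\rho$. Nothing is assumed about its position relative to $\Gamma$. For $k\ge1$, the space $V_h$ consists of the restrictions to $\Omega$ of continuous functions that are elementwise in $\mathbb P_k$ (simplices) or mapped $\mathbb Q_k$ (parallelepipeds). Gradients on $\Gamma$ are taken from inside $\Omega$.

We write $\|\cdot\|_\Theta$ and $(\cdot,\cdot)_\Theta$ for the norm and product of $L^2(\Theta)$, and $\langle\cdot,\cdot\rangle$ for the product of $L^2(\Gamma)$. The norms of $H^1(\Omega)$ and $W^{k+1,\infty}(\Omega)$ are $\|\cdot\|_1$ and $\|\cdot\|_{k+1,\infty}$.

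Let $\mathcal N$ be a closed subset of the unit sphere that contains both unit normals of every facet of every mesh under consideration. The whole sphere is an admissible choice. We work under one of two hypotheses.

**(A)** $\kappa(x)\neq0$ at every $x\in\Gamma$ with $n(x)\in\mathcal N$. If $d=2$ and $k=1$, the set $\mathcal N$ is also finite.

**(B)** $d=2$, $k\ge2$, and all zeros of $\kappa$ are simple.

We set $\Lambda_h=1$ under (A) and $\Lambda_h=|\log h|^{1/2}$ under (B). In both cases $\Gamma$ meets each facet in a set of surface measure zero. Indeed, at almost every point of such an intersection, $n$ is normal to the facet and $\kappa=0$.

The constants in $\lesssim$ and $\sim$ depend only on $\Omega$, $k$, $c_\rho$ and $\mathcal N$. We always take $h<h_0$, where $h_0$ depends on the same quantities. The letter $p$ denotes a polynomial of degree at most $dk$. Affine invariance and equivalence of norms give the following fact.

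**Lemma 2.1.** *Let $R$ be a parallelepiped of any dimension, and let $R^*$ be its dilate about its centre by a fixed factor. Then $\max_{R^*}|p|\lesssim|R|^{-1/2}\|p\|_R$.*

We next introduce local coordinates. Let $K$ be a cut element, that is, one whose interior meets $\Gamma$, and fix a point $x_K\in\Gamma\cap K$. For a vertex $a$ of $K$, choose affine coordinates $y=(y',y_d)$ with origin $a$ in which $K=h\hat K$. Define
$$
K_a=\Big\{y\in K:\ \sum_i y_i\le \tfrac{d}{d+1}h\Big\}\ \text{ for a simplex},\qquad K_a=[0,h/2]^d\ \text{ for a cube}.
$$
The sets $K_a$ cover $K$. With inequalities understood componentwise,
$$
y\in K,\ 0\le z\le y\ \Rightarrow\ z\in K;\qquad\quad z\ge0,\ \operatorname{dist}(z,K_a)\le h/8\ \Rightarrow\ z\in K. \tag{2.1}
$$

At least one coordinate direction is uniformly transversal to $\Gamma$ at $x_K$, and we number it $d$. In a neighbourhood of fixed size, $\Gamma$ is then a graph $y_d=\delta(y')$, and $\Omega$ lies either above or below it. The derivatives of $\delta$ up to order four are bounded in norm by a uniform constant $M\ge1$. We call these data a *chart* and put
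$$
S=\{y':\ (y',\delta(y'))\in K_a\}\subset[0,h]^{d-1}.
$$
Functions on $\Gamma$ are regarded as functions of $y'$. Since $\{y_d=0\}$ contains a facet of $K$,
$$
\operatorname{dist}(n,\mathcal N)\lesssim|\nabla\delta|,\qquad |\det D^2\delta|\sim|\kappa|,\qquad \mathrm ds\sim \mathrm dy'. \tag{2.2}
$$
For $d=2$ we also have $|\delta''|+|\delta'''|\sim|\kappa|+|\kappa'|$.

The next lemma replaces the trace inverse inequality and uses no curvature hypothesis. Its first step is related to the cone arguments of Lehrenfeld & Reusken (2018) and Cangiani et al. (2022).

**Lemma 2.2.** *If $\Omega$ lies above the graph, then $\int_S|p|\,\mathrm dy'\lesssim h^{(d-2)/2}\|p\|_{K\cap\Omega}$.*

*If $\Omega$ lies below the graph, define on $S$*
$$
\ell_i=\begin{cases}\min(|\partial_i\delta|,h)&\text{if }\partial_i\delta\ge0,\\ \min(|\partial_i\delta|,h,y_i)&\text{if }\partial_i\delta<0,\end{cases}
\qquad w=\delta+\sum_{i<d}|\partial_i\delta|\,\ell_i,\qquad \omega=\delta+\min(h,|\nabla\delta|).
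$$
*Then*
$$
\int_S w\,p^2\,\mathrm dy'\lesssim\|p\|^2_{K\cap\Omega}, \tag{2.3}
$$
$$
\int_S\omega\,|p|\,\mathrm dy'\lesssim h^{(d-1)/2}\|p\|_{K\cap\Omega}. \tag{2.4}
$$

*Proof.* Let $e$ be a signed coordinate vector. Suppose that, from each point of a measurable part of the graph over $S$, an open segment of direction $e$ and length $\ell(y')$ lies in $K\cap\Omega$. These segments are disjoint, because they start on $\Gamma$ and contain no point of $\Gamma$. The map $(y',s)\mapsto(y',\delta(y'))+se$ has Jacobian $J=1$ for $e=\pm e_d$, and $J=|\partial_i\delta|$ for $e=\pm e_i$, $i<d$. Applying Lemma 2.1 on each segment gives
$$
\int \ell J p^2\,\mathrm dy'\lesssim\|p\|_{K\cap\Omega}^2 .
$$

If $\Omega$ lies above the graph, (2.1) allows $e=e_d$ and $\ell=h/8$. The first claim then follows from the Cauchy–Schwarz inequality.

If $\Omega$ lies below, we may take $e=-e_d$ and $\ell=\delta$. We may also take $e=\operatorname{sign}(\partial_i\delta)e_i$ and $\ell=\ell_i/(8M)$. Such a segment stays in $K$ by (2.1), and it stays in $\Omega$ because $\delta$ increases strictly along it. Adding these estimates proves (2.3).

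By the Cauchy–Schwarz inequality, (2.4) follows from $\int_S\omega^2/w\,\mathrm dy'\lesssim h^{d-1}$. Since $\delta^2/w\le\delta\lesssim h$, it suffices to bound $\int_S r^2/w\,\mathrm dy'$, where $r=\min(h,|\nabla\delta|)$.

By Vitali's covering lemma, $S\cap\{r>0\}$ is covered by countably many balls $B_j=B(y_j',r_j/(4M))$, with $y_j'\in S$ and $r_j=r(y_j')$, whose concentric fifths are disjoint. Hence $\sum_jr_j^{d-1}\lesssim h^{d-1}$. On $B_j$ we have $r\le2r_j$, and some derivative $\partial_i\delta$ has constant sign and modulus at least $r_j/3$. We claim that
$$
\int_{S\cap B_j}\frac{\mathrm dy'}{w}\lesssim r_j^{d-3}. \tag{2.5}
$$

If the sign is positive, then $w\ge r_j^2/9$ and (2.5) is immediate. Suppose that it is negative. On a line parallel to $e_i$, let $\alpha\ge0$ and $\beta$ be the infimum and supremum of $y_i$ over $S\cap B_j$. Since $\delta\ge0$ at $\beta$, we have $\delta\ge r_j(\beta-y_i)/3$. Moreover $\ell_i\ge\min(r_j/3,y_i)\ge(y_i-\alpha)/6$. Thus $w\ge r_j(\beta-\alpha)/18$, and the integral of $1/w$ along the line is at most $18/r_j$. This proves (2.5). Multiplying by $4r_j^2$ and summing over $j$ completes the proof. ∎

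A chart is called *tangential* if $\Omega$ lies below the graph and $|\nabla\delta|<h$ at some point of $S$. Such charts require two further lemmas, which are proved in the Appendix. In both, $\eta$ is a function on $K$ with Lipschitz constant at most $E$ and $\eta(a)=0$.

**Lemma 2.3.** *Let $d=3$ and assume* (A). *In a tangential chart,*
$$
\int_S|p\eta|\,\mathrm dy'\lesssim Eh\,\|p\|_{K\cap\Omega}.
$$

For an edge $F$ of a planar mesh, a component of $F\cap\Omega$ is called *inner* if its closure contains no endpoint of $F$.

**Lemma 2.4.** *Let $d=2$ and assume* (A) *or* (B). *In a tangential chart, the edge $F=K\cap\{y_2=0\}$ has at most one inner component. Suppose that $\eta$ vanishes at some point of this component, if there is one. Then*
$$
\int_S|p\eta|\,\mathrm dy'\lesssim E\Big(\frac{h}{h+|\kappa(x_K)|}\Big)^{1/2}\|p\|_{K\cap\Omega}.
$$

These lemmas yield the approximation result on which the analysis rests.

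**Proposition 2.5.** *Assume* (A) *or* (B). *For $u\in W^{k+1,\infty}(\Omega)$ there is $J_hu\in V_h$ such that $\eta=u-J_hu$ satisfies*
$$
h^{-1}\|\eta\|_{L^\infty(\Omega)}+\|\nabla\eta\|_{L^\infty(\Omega)}\lesssim h^k\|u\|_{k+1,\infty}. \tag{2.6}
$$
*Moreover, for every vector field $q$ that is elementwise polynomial of degree at most $dk$,*
$$
|\langle q\cdot n,\eta\rangle|\lesssim\Lambda_hh^k\|u\|_{k+1,\infty}\|q\|_\Omega. \tag{2.7}
$$

*Proof.* Extend $u$ boundedly to $W^{k+1,\infty}(\mathbb R^d)$. Let $I_h$ be the Lagrange interpolant and put $E=h^k\|u\|_{k+1,\infty}$. We define $J_hu$ in three cases.

(i) If $d=3$, let $J_hu=I_hu$.

(ii) Let $d=2$ and $k\ge2$. On each edge $F$ with exactly one inner component, choose a point $x_F$ in that component. Let $b_F$ be the standard quadratic edge bubble of $F$, which vanishes on all other edges, and set
$$
J_hu=I_hu+\sum_F\frac{(u-I_hu)(x_F)}{b_F(x_F)}\,b_F .
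$$
The coefficients are $O(Eh)$, because $|(u-I_hu)(x_F)|\lesssim E\operatorname{dist}(x_F,\partial F)\lesssim Eh\,b_F(x_F)$. The error $\eta$ vanishes at all vertices and at all points $x_F$.

(iii) Let $d=2$ and $k=1$. By (A), the Gauss map is a local diffeomorphism at each point of $Z=n^{-1}(\mathcal N)$. By compactness, $Z$ is finite and $\operatorname{dist}(x,Z)\lesssim\operatorname{dist}(n(x),\mathcal N)$ on $\Gamma$. For $z\in Z$, let $\chi_z$ be the sum of the nodal basis functions of an element containing $z$. These functions have disjoint supports for small $h$. Set
$$
J_hu=I_hu+\sum_{z\in Z}(u-I_hu)(z)\,\chi_z .
$$
Then $\eta$ vanishes on $Z$.

In each case $|\eta|\lesssim Eh$ and $|\nabla\eta|\lesssim E$ on $\mathbb R^d$, which gives (2.6).

Put $\lambda_K^2=h^{d-1}$ under (A) and $\lambda_K^2=h/(h+|\kappa(x_K)|)$ under (B). We claim that in every chart
$$
\int_S|p\eta|\,\mathrm dy'\lesssim E\lambda_K\|p\|_{K\cap\Omega}.
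$$
If $\Omega$ lies above the graph, this follows from the first part of Lemma 2.2. If $\Omega$ lies below and the chart is not tangential, then $|\eta|\lesssim E\omega$ on $S$, and (2.4) applies. In case (iii), the bound $|\eta|\lesssim E\omega$ also holds in tangential charts, by (2.2). In cases (i) and (ii), tangential charts are covered by Lemmas 2.3 and 2.4. Here we use that $|\kappa(x_K)|\gtrsim1$ in a tangential chart under (A), by (2.2) and compactness.

Summing over charts and applying the Cauchy–Schwarz inequality, we obtain
$$
|\langle q\cdot n,\eta\rangle|\lesssim E\Big(\sum_K\lambda_K^2\Big)^{1/2}\|q\|_\Omega .
$$
There are $O(h^{1-d})$ cut elements, so the sum is bounded under (A). Under (B), the arcs of length $h$ centred at the points $x_K$ have bounded overlap, and $\kappa$ is Lipschitz. The sum is therefore at most $C\int_\Gamma(h+|\kappa|)^{-1}\mathrm ds\lesssim|\log h|$. ∎

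## 3. The unstabilized method

### 3.1 Finite element formulation

The discrete problem is to find $u_h\in V_h$ such that
$$
A_h(u_h,v_h)=L_h(v_h)\qquad\forall v_h\in V_h, \tag{3.1}
$$
where
$$
A_h(u,v)=(\nabla u,\nabla v)_\Omega-\langle\partial_nu,v\rangle+\langle\partial_nv,u\rangle,\qquad L_h(v)=(f,v)_\Omega+\langle\partial_nv,g\rangle .
$$
All integrals are assumed to be exact.

Fix $\psi\in C^\infty(\overline\Omega)$ with $\psi=0$ and $\partial_n\psi=1$ on $\Gamma$. Problem (3.1) is uniquely solvable for small $h$ even without (A) or (B). Indeed, $A_h(v,v)=\|\nabla v\|_\Omega^2$, so the kernel contains only constants, and $A_h(1,I_h\psi)=|\Gamma|+O(h)\ne0$.

### 3.2 Stability

We add to the test function a multiple of a function with prescribed boundary flux. This device is due to Burman (2012); see also Boiveau & Burman (2016), and Boiveau et al. (2018) for its use with an interpolated distance function. A single global correction suffices here. Let $\psi_h=J_h\psi$ and $\bar v=\int_\Gamma v\,\mathrm ds$.

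**Lemma 3.1.** *Assume* (A) *or* (B). *There are $\alpha,\beta_0>0$, independent of $h$ and of the cut, such that*
$$
A_h(v,v+\alpha\bar v\psi_h)\ge\beta_0\|v\|_1^2\qquad\forall v\in V_h .
$$

*Proof.* The boundary values of $\psi$ give
$$
A_h(v,\psi_h)-\bar v=(\nabla v,\nabla\psi_h)_\Omega+\langle\partial_nv,\psi-\psi_h\rangle-\langle\partial_n(\psi-\psi_h),v\rangle .
$$
We apply Proposition 2.5 to $\psi$, with $q=\nabla v$. Together with the trace inequality on $\Omega$ and the Poincaré inequality $\|v\|_1\lesssim\|\nabla v\|_\Omega+|\bar v|$, this yields
$$
|A_h(v,\psi_h)-\bar v|\le C_1\big(\|\nabla v\|_\Omega+h|\bar v|\big).
$$
For $C_1h\le1/2$ it follows that $\bar vA_h(v,\psi_h)\ge\bar v^2/4-C_1^2\|\nabla v\|_\Omega^2$. With $\alpha=1/(2C_1^2)$ we obtain
$$
A_h(v,v+\alpha\bar v\psi_h)\ge\tfrac12\|\nabla v\|_\Omega^2+\tfrac\alpha4\bar v^2\gtrsim\|v\|_1^2 .\qquad∎
$$

**Theorem 3.2.** *Assume* (A) *or* (B). *There is $\beta>0$, independent of $h$ and of the cut, such that*
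$$
\beta\|v\|_1\le\sup_{0\neq z\in V_h}\frac{A_h(v,z)}{\|z\|_1}\qquad\forall v\in V_h .
$$

*Proof.* Use Lemma 3.1 and the bound $\|v+\alpha\bar v\psi_h\|_1\lesssim\|v\|_1$. ∎

### 3.3 A priori error estimate

Green's formula gives the consistency of the method.

**Lemma 3.3.** *If $u\in H^2(\Omega)$ solves* (1.1) *and $u_h$ solves* (3.1), *then $A_h(u-u_h,v)=0$ for all $v\in V_h$.*

The form $A_h$ need not be uniformly bounded on $V_h$. We only need to bound it on the interpolation error.

**Lemma 3.4.** *Assume* (A) *or* (B). *For $u\in W^{k+1,\infty}(\Omega)$ and $v\in V_h$,*
$$
|A_h(u-J_hu,v)|\lesssim\Lambda_hh^k\|u\|_{k+1,\infty}\|v\|_1 .
$$

*Proof.* The first two terms of $A_h$ are bounded using (2.6) and $\|v\|_\Gamma\lesssim\|v\|_1$. The third is bounded using (2.7) with $q=\nabla v$. ∎

**Theorem 3.5.** *Let $u\in W^{k+1,\infty}(\Omega)$ solve* (1.1). *For every $h<h_0$ and every position of the mesh, the solution of* (3.1) *satisfies*
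$$
\|u-u_h\|_1\le Ch^k\|u\|_{k+1,\infty}\qquad\text{under (A)},
$$
$$
\|u-u_h\|_1\le Ch^k|\log h|^{1/2}\|u\|_{k+1,\infty}\qquad\text{under (B)}.
$$
*The constants $C$ and $h_0$ depend only on $\Omega$, $k$, $c_\rho$ and $\mathcal N$.*

*Proof.* By Theorem 3.2 and Lemma 3.3,
$$
\beta\|u_h-J_hu\|_1\le\sup_{0\ne z\in V_h}\frac{A_h(u-J_hu,z)}{\|z\|_1}.
$$
Lemma 3.4, the estimate (2.6) and the triangle inequality give the result. ∎

**Corollary 3.6.**

(a) *If $\kappa$ has no zero and $(d,k)\ne(2,1)$, the order $h^k$ holds on all meshes.*

(b) *Let $\Omega$ be any smooth domain, let $k\ge1$, and let $\mathcal T$ be a periodic mesh, for instance a Cartesian grid. There is an open set of rotations $Q$, of full measure, such that the order $h^k$ holds on the meshes $x_0+hQ\mathcal T$. For each such $Q$, the estimate is uniform in $x_0\in\mathbb R^d$ and $h<h_0(Q)$.*

*Proof.* For (a), take $\mathcal N$ to be the whole sphere. For (b), the facet normals of $\mathcal T$ form a finite set $\mathcal N_0$. Hypothesis (A) holds for $\mathcal N=Q\mathcal N_0$ exactly when this set contains no critical value of the Gauss map. The critical values form a compact set, which has measure zero by Sard's theorem. ∎

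**Remark 3.7.** The same rates hold for the parameter free symmetric method that Lehrenfeld (2016) introduced for fitted boundaries and unfitted interfaces. That paper leaves open the case of unfitted boundaries.

To see this, let $G_h$ be the space of elementwise gradients of shape functions on $\Omega$. Define $\mathcal Lv\in G_h$ by $(\mathcal Lv,q)_\Omega=\langle q\cdot n,v\rangle$ for all $q\in G_h$. The method uses the form
$$
(\nabla u,\nabla v)_\Omega-\langle\partial_nu,v\rangle-\langle\partial_nv,u\rangle+2(\mathcal Lu,\mathcal Lv)_\Omega+h^{-1}\langle u,v\rangle,
$$
with the corresponding consistent right-hand side. On $V_h$ we have $\langle\partial_nv,v\rangle=(\mathcal Lv,\nabla v)_\Omega$. The form is therefore coercive, with constant $1/3$, with respect to $\|\nabla v\|_\Omega^2+\|\mathcal Lv\|_\Omega^2+h^{-1}\|v\|_\Gamma^2$. Taking $q=\mathcal L\eta$ in (2.7) gives $\|\mathcal L\eta\|_\Omega\lesssim\Lambda_hh^k\|u\|_{k+1,\infty}$. The remaining terms are bounded as in Lemma 3.4, and the estimates of Theorem 3.5 follow.

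## 4. Sharpness of the hypotheses

In this section $d=2$ and $e=u-u_h$. Constants may also depend on the fixed solution $u$.

We call $K$ a *cap element* if it has an edge $F$, with endpoints on $\Gamma$, that has the following two properties:

- in orthonormal coordinates $(s,y)$ with $F=[-\ell,\ell]\times\{0\}$, we have $K\cap\Omega=\{|s|<\ell,\ 0\le y<\delta(s)\}$;
- every other element that meets $K\setminus F$ is disjoint from $\Omega$.

A shape function on $K$ that vanishes on $F$ then extends by zero to a function in $V_h$.

**Lemma 4.1.** *Let $u$ be a polynomial of degree $k+1$. Consider cap elements with $h\to0$, and numbers $\varepsilon>0$ with $\varepsilon/\ell\to0$. Suppose that $D(\xi)=\delta(\ell\xi)/\varepsilon$ converges in $C^1[-1,1]$ to a function $D_0$ that is positive on $(-1,1)$. Put*
$$
e_0(\xi)=e(\ell\xi,0),\qquad X=(\varepsilon/\ell)^{1/2}\|\nabla e\|_{K\cap\Omega}.
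$$
*Let $W$ be the span of the functions $\xi^iD_0(\xi)^{j-1}$ for which $j\ge1$ and $s^iy^j$ is a shape function on $K$. Let $\Pi$ be the $L^2(-1,1)$-projection onto $W$. Then, in the norm of $L^2(-1,1)$,*
$$
\|\Pi e_0\|\lesssim X+o(1)\|e_0\| .
$$

*Proof.* Let $\xi=s/\ell$ and $\zeta=y/\varepsilon$, and let $\hat e$ denote $e$ in these variables. The scaled cap $\hat C$ contains a fixed disc and lies in a fixed rectangle. Since $\hat e$ is a polynomial of bounded degree and $\|\hat e_\zeta\|_{\hat C}\le X$, both $\hat e_\zeta$ and $\hat e-e_0$ are $O(X)$ on that rectangle.

Take $\hat v=\xi^i\zeta^j$ in Lemma 3.3 and multiply by $\varepsilon/\ell$. Using $n\,\mathrm d\Gamma=(-\delta',1)\,\mathrm ds$, we find
$$
\int_{\hat C}\hat e_\zeta\hat v_\zeta\,\mathrm d\xi\,\mathrm d\zeta+\int_{-1}^1(\hat v_\zeta\hat e-\hat e_\zeta\hat v)(\xi,D(\xi))\,\mathrm d\xi=O\big(\varepsilon^2/\ell^2\big)\,(X+\|e_0\|).
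$$
Hence $\int_{-1}^1\xi^iD_0^{j-1}e_0\,\mathrm d\xi=O(X)+o(1)\|e_0\|$, which proves the claim. ∎

### 4.1 Vanishing curvature

**Theorem 4.2.** *Let $\Omega\subset\mathbb R^2$ be simply connected and let $k\ge2$. Suppose that $\kappa$ vanishes somewhere. Then there are a polynomial $u$ and, for all small $h$, triangulations with $c_\rho$ independent of $h$, such that*
$$
\|\nabla(u-u_h)\|_\Omega\gtrsim h^k|\log h|^{1/2}.
$$
*Consequently, the order $h^k$ holds on all triangulations if and only if $\kappa>0$ everywhere. The logarithm in Theorem 3.5 cannot be improved.*

*Proof.* The total curvature is $2\pi$, so there is an arc on which $\kappa>0$ and which ends at a zero of $\kappa$. Choose coordinates at this zero in which $\Omega$ is locally $\{x_2<-\varphi(x_1)\}$, with $\varphi''(0)=0$ and $\varphi''>0$ on a short interval $(0,s_1]$. Extend $\varphi$ to a smooth function with compact support.

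Take the mesh vertices $a_{ij}=(ih,\,jh-\varphi(ih))$, and split each parallelogram along the diagonal from $a_{ij}$ to $a_{i+1,j+1}$. These meshes are uniformly shape regular. Let $u=x_1^{k+1}$.

Regard $\kappa$ as a function of $x_1$, and let $s_h$ be the largest point of $(0,s_1)$ at which $\kappa=\sqrt h$. Then $s_h\to0$. Consider the indices $i$ with $s_h\le ih\le s_1-h$. For small $h$, the triangle $K_i$ with vertices $a_{i0}$, $a_{i+1,0}$ and $a_{i+1,1}$ is a cap element, because the other five triangles at $a_{i+1,1}$ lie above $\Gamma$.

Let $\kappa_i=\kappa(ih)\ge\sqrt h$ and $\varepsilon=\kappa_i\ell^2/2$. Then $D(\pm1)=0$ and $D''=-2+O(\sqrt h)$. Lemma 4.1 therefore applies uniformly in $i$, with $D_0=1-\xi^2$ and $W=\mathbb P_{2k-2}$. Write $X_i$ for the quantity $X$ on $K_i$. On each $K_i$, the polynomial $e_0$ has degree $k+1$ and leading coefficient $(h/2)^{k+1}$.

If $k\ge3$, then $\Pi e_0=e_0$, and so $X_i\gtrsim h^{k+1}$.

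If $k=2$, then $e_0=\frac25(h/2)^3L_3+\Pi e_0$, where $L_j$ denotes the Legendre polynomial of degree $j$. Lemma 4.1 gives $\|\Pi e_0\|\lesssim X_i+o(h^3)$. Now $L_3(\pm1)=\pm1$, whereas $e$ is continuous at the common vertex of $K_i$ and $K_{i+1}$. It follows that $X_i+X_{i+1}\gtrsim h^3$.

In both cases, since $\ell/\varepsilon\sim1/(h\kappa_i)$ and $\kappa_{i+1}\sim\kappa_i$,
$$
\|\nabla e\|^2_{(K_i\cup K_{i+1})\cap\Omega}\gtrsim h^{2k+1}/\kappa_i .
$$
Finally, $\kappa_i\le\sqrt h+C(ih-s_h)$, so that $\sum_ih/\kappa_i\gtrsim|\log h|$. This proves the lower bound. The converse implication is Corollary 3.6(a). ∎

### 4.2 Cartesian grids

The exceptional rotations in Corollary 3.6(b) do occur.

**Proposition 4.3.** *Let $\Omega=\{x_1^{2m}+x_2^{2m}<1\}$ with an integer $m\ge2$, let $k\ge2$, and let $u=x_1^{k+1}$. For all small $h$ there is a translate of the axis-parallel square grid on which the $\mathbb Q_k$ solution satisfies*
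$$
\|\nabla(u-u_h)\|_\Omega\gtrsim h^{k+3/2-m}.
$$
*In particular, the method diverges if $m\ge k+2$.*

*Proof.* Place two adjacent vertices on the upper part of $\Gamma$, at $x_1=\pm h/2$. The square above them is a cap element, with $\varepsilon=\delta(0)\sim h^{2m}$ and $D_0=1-\xi^{2m}$. Thus $W$ contains $\mathbb P_k$ and $\xi^{2m}\mathbb P_k$.

In particular, $W$ contains a power $\xi^j$ with $j\ge k+1$ and $j-k-1$ even. Such a power is not orthogonal to $L_{k+1}$, so $\Pi$ is injective on $\mathbb P_{k+1}$. Lemma 4.1 gives $X\gtrsim\|e_0\|\gtrsim h^{k+1}$. Hence $\|\nabla e\|_\Omega^2\ge(\ell/\varepsilon)X^2\gtrsim h^{2k+3-2m}$. ∎

For these domains, Theorem 3.5 restores the order $h^k$ when the grid is rotated by any fixed angle that is not a multiple of $\pi/2$.

### 4.3 Linear elements

The finiteness condition in (A) cannot be omitted either.

**Proposition 4.4.** *Let $\Omega$ be the unit disc, let $k=1$, and let $u=\operatorname{Re}\,(2-x_1-\mathrm ix_2)^{-1}$. There are arbitrarily small values of $h$ for which $\|\nabla(u-u_h)\|_\Omega$ is unbounded over triangulations with a fixed $c_\rho$.*

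*Proof.* Fix a large even integer $N$. Take the regular $N$-gon centred at the origin, with side midpoints $m_j=\sqrt{1-\ell^2}\,\mathrm e^{2\pi\mathrm ij/N}$. Attach an equilateral triangle $K_j$ to the outside of each side, and complete these triangles to a uniformly shape regular mesh with $h\sim1/N$. For small $\ell$, the disc leaves the polygon only in the caps $K_j\cap\Omega$. These have half-width $\ell$, height at most $\ell^2$ and area of order $\ell^3$.

Use coordinates $(s,y)$ at $m_j$ along and normal to the side, so that the cap lies under a graph $y=\delta(s)$. The function equal to $y$ on this cap and zero elsewhere belongs to $V_h$. Since $e$ is harmonic on the cap, Lemma 3.3 and Green's formula give $\int_{-\ell}^{\ell}e(s,\delta(s))\,\mathrm ds=0$. Taylor expansion then yields
$$
|u(m_j)-u_h(m_j)|\lesssim\ell^2\big(1+|\nabla u_h|_{K_j}|\big).
$$

Each value $u_h(m_j)$ is the mean of two consecutive vertex values, so $\sum_j(-1)^ju_h(m_j)=0$. On the other hand, as $\ell\to0$,
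$$
\sum_j(-1)^ju(m_j)\ \longrightarrow\ N\sum_{\nu\ge0,\ \nu\equiv N/2\ (\mathrm{mod}\,N)}2^{-\nu-1}>0 .
$$
Therefore $|\nabla u_h|\ge c_N\ell^{-2}$ on some cap, with $c_N>0$. It follows that $\|\nabla u_h\|_\Omega^2\gtrsim c_N^2\ell^{-1}\to\infty$. ∎

We do not know the sharp rate on arbitrary three-dimensional meshes when the Gaussian curvature vanishes somewhere. We also note that all results above concern the discretization error, and not the conditioning of the linear system.

## Appendix

### Proof of Lemma 2.3

In a tangential chart, (2.2) and (A) imply that $|\nabla\delta|\lesssim h$ for $|y'|\lesssim h$. They also imply that the eigenvalues of $D^2\delta$ have modulus at least some $c_1>0$ in a neighbourhood of fixed size. Note that $|\eta|\lesssim E(|y'|+\delta)\lesssim Eh$ on $S$.

*Case 1: $D^2\delta$ is negative definite.* Let $t$ be the maximum of $\delta$ on $[0,h]^2$, attained at $\hat y$. Strong concavity gives $\delta(y')\le t-\frac{c_1}2|y'-\hat y|^2$ on this square. Since $\delta\ge0$ on $S$, we obtain $|S|\lesssim t$. We may therefore assume that $t>0$.

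For $y'\in S$, put $s=\hat y-y'$, so that $-y_i\le s_i\le h$. Strong concavity also gives
$$
t-\delta(y')\le\sum_{i=1}^2\Big(\partial_i\delta(y')\,s_i-\frac{c_1}2s_i^2\Big).
$$
The $i$th term is at most $|\partial_i\delta|^2/(2c_1)$ and at most $|\partial_i\delta|\,h$. If $\partial_i\delta<0$, it is also at most $|\partial_i\delta|\,y_i$. It is thus bounded by a multiple of $|\partial_i\delta|\,\ell_i$.

Hence $w\gtrsim t$ on $S$, and $\int_Sw^{-1}\mathrm dy'\lesssim1$. By (2.3), $\int_S|p|\,\mathrm dy'\lesssim\|p\|_{K\cap\Omega}$. Since $|\eta|\lesssim Eh$, the claim follows.

*Case 2: $D^2\delta$ has a positive eigenvalue.* By the inverse function theorem, $\delta$ has a critical point $y^*$ with $\rho:=|y^*|\lesssim h$, and $|\nabla\delta(y')|\sim|y'-y^*|$ for $|y'|\lesssim h$. Let $\theta\in(0,1/2]$ be a constant to be fixed below, and put $S_1=S\cap B(y^*,\theta\rho)$.

On $S\setminus S_1$ we have $|y'|\le(1+\theta^{-1})|y'-y^*|\lesssim|\nabla\delta|$. Thus $|\eta|\lesssim E\omega$ there, and (2.4) gives the required bound for this part of $S$.

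Suppose that $S_1$ contains a point $z$. Then $z\ge0$ and $|z|\ge\rho/2$, so after renumbering we have $z_1\ge\rho/3$. Let $\nu_0$ be a unit eigenvector of $D^2\delta(z)$ for a positive eigenvalue, with its sign chosen so that its second component is nonnegative. Fix $\gamma\in(0,1/2]$, depending only on $c_1$ and $M$, such that
$$
\nu^{\mathrm T}D^2\delta(z)\,\nu\ge c_1/2\qquad\forall\nu\in\nu_0+[0,\gamma]^2 .
$$
Next fix $b\in(0,1/3]$, independent of $h$, so small that $2b\rho+c_1b^2\rho^2/8\le h/8$. The square
$$
P=z+b\rho\,\big(\nu_0+[0,\gamma]^2\big)
$$
lies in the quadrant $\{y'\ge0\}$.

Since $|\nabla\delta(z)|\lesssim\theta\rho$, Taylor's formula gives on $P$
$$
\delta\ge\delta(z)+\Big(\frac{c_1}{4}b^2-C\theta b-Cb^3\rho\Big)\rho^2\ge H:=\delta(z)+\frac{c_1}8b^2\rho^2,
$$
provided that $\theta$ is small compared with $b$ and $h$ is small. This fixes $\theta$.

By (2.1), the interior of the box $R=P\times[0,H]$ lies in $K\cap\Omega$, and $|R|\gtrsim\rho^4$. On $S_1$ we have $0\le\delta\le\delta(z)+C\rho^2\lesssim H$. The graph over $S_1$ therefore lies in a fixed dilate of $R$, and Lemma 2.1 gives $|p|\lesssim\rho^{-2}\|p\|_{K\cap\Omega}$ there. Since $|S_1|\lesssim\rho^2$ and $|\eta|\lesssim Eh$, the proof is complete. ∎

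### Proof of Lemma 2.4

Under either hypothesis, $|\delta''|+|\delta'''|\gtrsim1$ on $[0,h]$ in a tangential chart. For small $h$, one of $|\delta''|$ and $|\delta'''|$ is therefore bounded below on the whole interval. By Rolle's theorem, $\delta$ has at most three zeros and at most one local maximum in $(0,h)$. Now $F\cap\Omega=\{\delta>0\}$, and each inner component contains a local maximum of $\delta$. Hence there is at most one inner component.

Let $Y=[0,5h/6]$. Then $S\subset[0,2h/3]$ and $Y\times[0,h/6]\subset K$. Apart from finitely many points, $S$ is covered by the components of $Y\cap\{\delta>0\}$, and there are at most four of these. Let $I$ be a component that meets $S$. Put $L=|I|$ and $D=\sup_I\delta$, so that $L,D\lesssim h$.

A second or third order finite difference of $\delta$ across $I$ shows that $D\gtrsim L^3$. The standard interpolation inequality on an interval then gives
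$$
L^j\sup_I|\delta^{(j)}|\lesssim D+L^3\sup_I|\delta'''|\lesssim D,\qquad j=1,2. \tag{A.1}
$$
By the case $j=1$, we have $\delta\ge D/2$ on a subinterval $I'\subset I$ with $|I'|\gtrsim L$. We apply Lemma 2.1 to $R=I'\times[0,\min(D/2,h/6)]$, whose interior lies in $K\cap\Omega$. This gives
$$
|p|\lesssim(LD)^{-1/2}\|p\|_{K\cap\Omega}\qquad\text{on the graph over }I .
$$

We next show that $|\eta|\lesssim E(L+D)$ on $I\cap S$. If $0\in\overline I$, this holds because $\eta(a)=0$. If $5h/6\in\overline I$, then $L\ge h/6$ and the bound follows from $|\eta|\lesssim Eh$. In the remaining case, $I$ is the inner component of $F\cap\Omega$, and $\eta$ vanishes at one of its points. Consequently,
$$
\Big(\int_{I\cap S}|p\eta|\,\mathrm dy'\Big)^2\lesssim E^2\Big(\frac{L^3}{D}+LD\Big)\|p\|_{K\cap\Omega}^2 .
$$

Here $LD\lesssim h^2$. By (2.2), $\sup_I|\delta''|\ge c|\kappa(x_K)|-Ch$. Combining this with $D\gtrsim L^3$ and with (A.1) for $j=2$, we find
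$$
\frac{L^3}{D}\lesssim\min\Big(1,\frac{L}{\sup_I|\delta''|}\Big)\lesssim\frac{h}{h+|\kappa(x_K)|}.
$$
Summing over the components proves the lemma. ∎
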